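\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Pk}{\mathcal P^-_k}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}
\parindent=0pt
\parskip=3pt

\title[Regularity for truncated Laplacians]{Truncated Laplacians: loss of semiconvexity and regularity of the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pk(D^2u)$ be the sum of the $k$ smallest eigenvalues of the Hessian in $\R^N$. Solutions of $\Pk(D^2u)=0$ are convex for $k=1$ and harmonic for $k=N$. We show that for $9\le k\le N-7$ they need not even be semiconvex. The counterexamples vanish on a minimal cone and are homogeneous of degree less than two; the degree tends to one as $k$ and $N-k$ grow. We also prove, for every $k$, that solutions of the Dirichlet problem in strictly $k$-convex domains inherit interior $C^{1,\alpha}$ regularity from the data, in the presence of a forcing term, a concave first order term and an arbitrary zero order constant. Examples show that concavity and the regularity of the forcing term cannot be dropped. This answers a question of Birindelli, Galise and Ishii.
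\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the regularity, beyond Lipschitz continuity, of viscosity solutions of equations governed by the truncated Laplacian
$$\Pk(D^2u)=\lambda_1(D^2u)+\dots+\lambda_k(D^2u),\qquad 1\le k<N.$$
Eigenvalues are listed in nondecreasing order. Statements for the sum $\mathcal P^+_k$ of the $k$ largest ones follow by changing the sign of $u$. As in the work of Birindelli, Galise and Ishii \cite{BGI}, the model problem is
\begin{equation}\label{DP}
\begin{cases}
\Pk(D^2u)+H(x,\nabla u)+\mu u=f(x)&\text{in }\Omega,\\
u=g&\text{on }\partial\Omega .
\end{cases}
\end{equation}
We address two questions.
\begin{enumerate}
\item Does the equation $\Pk(D^2u)=0$ force an interior lower bound on $D^2u$?
\item Is the gradient of a solution of \eqref{DP} H\"older continuous when the data are regular?
\end{enumerate}
Every convex function of $x_N$ solves $\Pk(D^2u)=0$. So an upper bound is impossible in (1), and the answer to (2) must involve the boundary.

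In \cite{BGI} Lipschitz estimates were proved for $k=1$. The authors observed that this case benefits from semiconvexity, and they expected the intermediate operators to be no less regular than the two extreme ones. For Lipschitz continuity, this has recently been confirmed by Caneti and Ferrari \cite{CF}. Our first result shows that at the next order the intermediate operators are worse than both extremes. Let
$$9\le k\le N-7,\qquad n=\min\{k-1,\,N-k+1\},\qquad \sqrt{22/(3n)}\le\alpha<1 .$$
In Theorem \ref{cone} we construct \emph{a nonconvex solution of $\Pk(D^2u)=0$ in $\R^N$ that is homogeneous of degree $1+\alpha$}. Near the origin, its second differences of step $r$ take both values $\pm2r^{1+\alpha}$. Hence the answer to (1) is negative. Moreover no one-sided $C^{1,\alpha}$ estimate holds with an exponent $\alpha>0$ independent of $k$ and $N$. The Liouville property shared by $k=1$ and $k=N$, that entire solutions of subquadratic growth are convex, fails as well.

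The solution vanishes on the cone of $2\times n$ matrices of rank at most one, which is minimal \cite{KL,BCH}. What makes this cone suitable is that, in each unit normal direction, it has only two nonzero principal curvatures, $\pm1/|X|$, however large $n$ is. The profile near the cone resembles Pogorelov's example for the Monge--Amp\`ere equation, and the reduction to an ordinary differential equation is in the tradition of \cite{BDG}. Minimal cones also underlie the singular solutions of uniformly elliptic equations described in \cite{NTV}. Those operators are necessarily nonconcave, whereas $\Pk$ is concave.

Question (2) was left open in \cite{BGI}, even for $k=1$. We answer it under two structure conditions. The first says that $H$ is concave in the gradient: for a bounded subset $\mathcal H$ of $C^{1,1}(\ol\Omega;\R^N)$,
\begin{equation}\label{SC1}
H(x,p)=\inf_{h\in\mathcal H}h(x)\cdot p,\qquad |h|\le b\quad\text{for all }h\in\mathcal H.\tag{SC 1}
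\end{equation}
The second concerns $\Omega$, a smooth bounded domain with principal curvatures $\kappa_1\le\dots\le\kappa_{N-1}$:
\begin{equation}\label{SC2}
\Omega\subset B_R,\qquad bR<k,\qquad \kappa_1+\dots+\kappa_k>b\quad\text{on }\partial\Omega.\tag{SC 2}
\end{equation}
This includes the smooth ``hula hoop'' domains of \cite{BGI}, that is, intersections of balls of radius $R$ with $bR<k$. It also allows nonconvex domains. Theorem \ref{reg} states that, \emph{for all $\mu\in\R$ and $\alpha\in(0,1]$, every solution of \eqref{DP} with $f,g\in C^{1,\alpha}(\ol\Omega)$ belongs to $C^{1,\alpha}_{\rm loc}(\Omega)$}. In particular all eigenfunctions are locally $C^{1,1}$.

Proposition \ref{sharp} shows how little room there is in these hypotheses. No derivative is gained from $f$, and a H\"older continuous $f$ can produce a nondifferentiable solution. For $H=b|\nabla u|$ with $b>0$ arbitrarily small, the solution with polynomial data in a ball may fail to be $C^1$.

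Let us compare Theorem \ref{reg} with earlier work. Oberman and Silvestre \cite{OS} proved it in a ball for $k=1$ and $H=f=\mu=0$. Second derivative bounds for degenerate Bellman equations go back to Lions \cite{L}, with a large discount factor, and to Krylov \cite{K2}, with smoother boundary data. The closest result is due to Zhou \cite{Z}, and gives the case $\alpha=1$ when $H$ does not depend on $x$ and $\mu\le0$. His theorem for variable coefficients \cite{Z0} requires nondegeneracy along the normal, which $\Pk$ lacks. From Krylov and Zhou we take the use of rotations and time changes, and of a weight that blows up in the normal direction. The new point is a family of such weights for which the second derivatives of $f$ enter the estimate with an arbitrarily small constant. This is what allows drifts with large derivatives, and values of $\mu$ for which uniqueness fails.

Some problems remain. We do not decide question (1) for $2\le k\le8$, nor for $k\ge2$ with $N-6\le k\le N-1$. We also do not know whether the order $n^{-1/2}$ of our exponent is optimal.

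Section \ref{sec:cone} contains the counterexample and is independent of the rest. Section \ref{sec:first} collects barriers and first order bounds. In Section \ref{sec:second} we prove the regularity of the gradient and discuss its limits.

\section{Rank one matrices, loss of semiconvexity}\label{sec:cone}

Solutions are continuous viscosity solutions \cite{CIL}. We recall that
\begin{equation}\label{rep}
\Pk(M)=\min_{a\in\mathcal A}\tr(aM),\qquad \mathcal A=\{a\in\mathbb S^N:\ 0\le a\le I,\ \tr a=k\}.
\end{equation}

\begin{theorem}\label{cone}
Let $9\le k\le N-7$, $n=\min\{k-1,N-k+1\}$ and $\sqrt{22/(3n)}\le\alpha<1$. There exist a nonnegative solution $u$ of $\Pk(D^2u)=0$ in $\R^N$, homogeneous of degree $1+\alpha$, and orthonormal vectors $e,e'$ such that
$$u(\pm e)=1,\qquad u(e\pm e')=0 .$$
In particular $u$ is neither semiconvex nor semiconcave near the origin. If $N\le2k-2$, then $u\in C^1(\R^N)$.
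\end{theorem}

Since $n\ge8$, the range of $\alpha$ is not empty. Throughout this section $\beta=1+\alpha$.

The main case is $N=2n$, $k=n+1$. We identify $\R^{2n}$ with the $2\times n$ matrices, with standard basis $E_{ij}$, and write the singular values of $X$ as
$$s=r\cos\theta\ \ge\ t=r\sin\theta,\qquad r=|X|,\quad 0\le\theta\le\pi/4 .$$
We call $X$ \emph{regular} if $0<t<s$.

\begin{lemma}\label{hess}
Let $u=r^\beta\phi(\theta)$ with $0<\phi\in C^2(0,\pi/4)$, and let $y=\phi'/\phi$. At a regular point, the eigenvalues of $r^{2-\beta}\phi^{-1}D^2u$ are
$$\ell_1=\beta-y\cot(\tfrac\pi4-\theta),\quad \ell_2=\beta-y\tan\theta,\quad \ell_3=\beta+y\tan(\tfrac\pi4-\theta),\quad \ell_4=\beta+y\cot\theta,$$
with multiplicities $1,\,n-2,\,1,\,n-2$, together with the two eigenvalues of
$$Z=\begin{pmatrix}\alpha\beta&\alpha y\\ \alpha y&m\end{pmatrix},\qquad m=\beta+y'+y^2 .$$
\end{lemma}
\begin{proof}
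Write $u=U(s,t)$. As $u(PXQ)=u(X)$ for orthogonal $P,Q$, we may take $X=sE_{11}+tE_{22}$, where $\nabla u=U_sE_{11}+U_tE_{22}$. Differentiating $\nabla u(PXQ)=P\,\nabla u(X)\,Q$ gives
$$D^2u(X)[AX+XB]=A\,\nabla u(X)+\nabla u(X)\,B$$
for skew-symmetric $A,B$. Hence $E_{12}+E_{21}$, $E_{1j}$, $E_{12}-E_{21}$ and $E_{2j}$, with $j\ge3$, are eigenvectors, with respective eigenvalues
$$\frac{U_s-U_t}{s-t},\qquad \frac{U_s}s,\qquad\frac{U_s+U_t}{s+t},\qquad\frac{U_t}t .$$
On the span of $E_{11},E_{22}$ the Hessian is $D^2U$. It remains to pass to polar coordinates.
\end{proof}

Suppose that $y\ge0$, so that $\ell_1\le\ell_2\le\ell_3\le\ell_4$, and set
$$T=\ell_1+(n-2)\ell_2+\ell_3=n\beta-y\big((n-2)\tan\theta+2\tan2\theta\big).$$
The $n+1$ smallest eigenvalues include none, one or both of those of $Z$. Since $\lambda_1(Z)\le\alpha\beta\le\ell_3$, the first possibility can be discarded. Thus
\begin{equation}\label{sum}
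r^{2-\beta}\phi^{-1}\,\mathcal P^-_{n+1}(D^2u)=\min\{T+\lambda_1(Z),\ T-\ell_3+\alpha\beta+m\}.
\end{equation}
The inequality $T+\alpha\beta>0$ is equivalent to
$$y<\ol y(\theta):=\frac{(n+\alpha)\beta}{(n-2)\tan\theta+2\tan2\theta}.$$
When it holds, $T+\lambda_1(Z)$ has the sign of $\det(Z+TI)$. Therefore, for $0<y<\ol y$, the expression \eqref{sum} has the sign of
\begin{equation}\label{G}
m+T-\max\Big\{\frac{\alpha^2y^2}{T+\alpha\beta},\ \ell_3-\alpha\beta\Big\}=:y'-G(\theta,y).
\end{equation}

\begin{lemma}\label{ode}
Let $\gamma=1+\alpha/4$. The equation $y'=G(\theta,y)$ has a solution on $(0,\pi/4)$ such that $2\gamma\cot2\theta\le y<\ol y$.
\end{lemma}
\begin{proof}
We first show that \eqref{G} is nonnegative for $y=\underline y:=2\gamma\cot2\theta$. For this function $y\tan\theta\le\gamma$ and $y\tan2\theta=2\gamma$. As $3n\alpha^2\ge22$,
$$T\ge n\beta-(n+2)\gamma=\frac{3n\alpha}4-2-\frac\alpha2\ge\frac3\alpha .$$
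In particular $\underline y<\ol y$. From $y'=-4\gamma-y^2/\gamma$ we get $m=-3+\alpha y^2/(4+\alpha)$, so
\begin{equation}\label{mT}
m+T\ge\frac{3(1-\alpha)}\alpha+\frac{\alpha y^2}{4+\alpha}.
\end{equation}
Since $T+\alpha\beta\ge3+\alpha+\alpha^2\ge\alpha(4+\alpha)$, this is at least the first entry of the maximum in \eqref{G}. For the second entry put $z=y\tan(\frac\pi4-\theta)=2\gamma(1/\sin2\theta-1)$. Then $y^2=z^2+(4+\alpha)z$ and $\ell_3-\alpha\beta=1-\alpha^2+z$. By \eqref{mT},
\begin{align*}
m+T-(\ell_3-\alpha\beta)&\ge\frac{3(1-\alpha)}\alpha-(1-\alpha^2)-(1-\alpha)z+\frac{\alpha z^2}{4+\alpha}\\
&\ge\frac{1-\alpha}\alpha\Big(3-\alpha(1+\alpha)-\frac{(1-\alpha)(4+\alpha)}4\Big)\ge0 .
\end{align*}
Thus $\underline y'\ge G(\theta,\underline y)$.

The function $G$ is locally Lipschitz in $\{0<\theta<\pi/4,\ 0<y<\ol y\}$. For $\tau<\pi/4$, let $y_\tau$ be the maximal solution to the left of $\tau$ with $y_\tau(\tau)=\underline y(\tau)$. By comparison, $y_\tau\ge\underline y$.

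Next, $G\to+\infty$ as $y\uparrow\ol y(\theta)$, locally uniformly in $\theta$. So, given a compact interval $J\subset(0,\pi/4)$ and $\ep>0$ small enough, every solution satisfies $(\ol y-y)'\le-1$ at the points of $J$ where $\ol y-y\le\ep$. In other words, as $\theta$ decreases, the gap $\ol y-y$ grows at least at unit rate while it is below $\ep$. It follows that $y_\tau$ exists on $(0,\tau]$. It also follows that, if $\tau>\max J$, the gap is at least $\ep$ at all $\theta\in J$ with $\theta\le\max J-\ep$. By the Arzel\`a--Ascoli theorem, $y_\tau$ converges to the required solution along a sequence $\tau\to\pi/4$.
\end{proof}

The nonregular points are handled by a standard observation.

\begin{lemma}\label{remov}
A $C^1$ function that solves $\Pk(D^2u)=0$ outside a smooth hypersurface solves it across the hypersurface.
\end{lemma}
\begin{proof}
Write the hypersurface locally as $\{\chi=0\}$, with $\nabla\chi\ne0$. If $\varphi\in C^2$ and $u-\varphi$ has a strict local maximum at $x_0$, then $u-\varphi+\ep|\chi|$ has a local maximum at some $x_\ep\to x_0$. Since $u-\varphi$ is differentiable, $\chi(x_\ep)\ne0$. Hence $\Pk(D^2\varphi(x_\ep))\ge-C\ep$, and we let $\ep\to0$. At a minimum use $u-\varphi-\ep|\chi|$.
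\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
\emph{The case $N=2k-2$.} Here $N=2n$ and $k=n+1$. With $y$ from Lemma \ref{ode}, set
$$\phi(\theta)=\exp\Big(-\int_\theta^{\pi/4}y\Big),\qquad u_0(X)=r^\beta\phi(\theta).$$
Because $2\gamma\cot2\theta\le y\le C\cot2\theta$, we have
$$0<\phi\le(\sin2\theta)^\gamma,\qquad 0<\phi'\le C\cos2\theta\,(\sin2\theta)^{\gamma-1}.$$
So $\phi\in C^1[0,\pi/4]$, with $\phi(0)=\phi'(0)=\phi'(\pi/4)=0$ and $\phi(\pi/4)=1$. The angle $\theta$ is locally Lipschitz for $X\neq0$ and smooth at regular points, and $\beta>1$. Therefore $u_0\in C^1(\R^{2n})$.

By \eqref{sum} and \eqref{G}, $u_0$ is a classical solution at regular points. The sets $\{0=t<s\}$ and $\{0<t=s\}$ are disjoint smooth submanifolds of positive codimension. We apply Lemma \ref{remov} near their points, and then at the origin, to see that $u_0$ is a solution in $\R^{2n}$. Finally, take $e=(E_{11}+E_{22})/\sqrt2$ and $e'=(E_{11}-E_{22})/\sqrt2$.

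\emph{The case $N<2k-2$.} Here $N=2n+l$ and $k=n+1+l$ with $l\ge1$. Extend $u_0$ to be constant in the $l$ new variables. At regular points $\lambda_{n+1}(D^2u_0)\ge0$, so the $k$ smallest eigenvalues are the previous $n+1$ and $l$ zeros. Lemma \ref{remov} concludes as before.

\emph{The case $N>2k-2$.} Here $k=n+1$, and we write $x=(X,z)\in\R^{2n}\times\R^{N-2n}$. At regular points
$$\lambda_k(D^2u_0)\le r^{\beta-2}\phi\,\ell_3\le C_1|X|^{\beta-2}.$$
Fix $K\ge2$ with $K\alpha\beta\ge C_1$. For $0<|z|<|X|$, all the eigenvalues of $D_z^2(K|z|^\beta)$ are at least $C_1|X|^{\beta-2}$. By Lemma \ref{remov}, the $C^1$ function $u_0+K|z|^\beta$ is then a solution in $\{|z|<|X|\}$. Set
$$V=\max\{u_0+K|z|^\beta,\ 2K|z|^\beta\},\qquad W=u_0+2K|z|^\beta .$$
The function $V$ is a subsolution in $\R^N$. Indeed, in $\{|z|<|X|\}$ it is the maximum of two subsolutions. Near any other nonzero point it equals the convex function $2K|z|^\beta$, because $u_0\le|X|^\beta$. At the origin it has a minimum. The function $W$ is a supersolution, as one sees by restricting test functions to $z=\text{const}$ and using \eqref{rep}. Moreover $V\le W$, and $V=W=u_0$ for $z=0$.

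In balls, the equation satisfies the comparison principle and is solvable for continuous boundary data \cite{HL}. Let $u_\rho$ be the solution in $B_\rho$ that equals $V$ on $\partial B_\rho$. Then $V\le u_\rho\le W$, the family increases with $\rho$, and $u_\rho(x)=\rho^\beta u_1(x/\rho)$. By \cite[Theorem 1.1]{CF}, locally bounded families of solutions are locally equi-Lipschitz. So $u_\rho$ converges locally uniformly, as $\rho\to\infty$, to a homogeneous solution of degree $\beta$ that equals $u_0$ for $z=0$.
\end{proof}

Smooth boundary values do not restore an a priori estimate.

\begin{corollary}
Let $k,N,\alpha$ be as in Theorem \ref{cone}, and $\alpha<\alpha'\le1$. There is no constant $C$ such that
$$v(x+z)+v(x-z)-2v(x)\ge-C\|v\|_{L^\infty(B_1)}|z|^{1+\alpha'}\qquad\text{for }x\pm z\in B_{1/2}$$
holds for all solutions of $\Pk(D^2v)=0$ in $B_1$ with smooth boundary values.
\end{corollary}
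\begin{proof}
By comparison, the function $u$ of Theorem \ref{cone} is a uniform limit of such solutions, so it would satisfy the inequality. For $x=re$ and $z=re'$ the left-hand side is $-2r^{1+\alpha}$, a contradiction as $r\to0$.
\end{proof}

\section{Barriers, approximation, first order bounds}\label{sec:first}

From now on \eqref{SC1} and \eqref{SC2} are in force, unless otherwise stated. Constants $C$ may depend on $N,k,\Omega,R,b,\mu$, the $C^{1,1}$ bound of $\mathcal H$ and, where it occurs, $\alpha$. Subscripts $\xi$ denote directional derivatives. We write $\mu=\mu^+-\mu^-$ and
$$F[u]=\Pk(D^2u)+H(x,\nabla u)-\mu^-u .$$

Consider a linear operator $Lv=\tr(aD^2v)+h\cdot\nabla v$, with $a\in\mathcal A+\ep I$, $|h|\le b$ and $\ep\ge0$ small. The function
$$w=\frac{R^2-|x|^2}{2(k-bR)}$$
satisfies $Lw\le-1$. Subtracting multiples of $w$ makes subsolutions strict. The comparison theorem \cite[Section 5.C]{CIL} then shows that, if $F[u_1]\ge f_1$ and $F[u_2]\le f_2$ with all four functions in $C(\ol\Omega)$,
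\begin{equation}\label{comp}
\max_{\ol\Omega}(u_1-u_2)\le\max_{\partial\Omega}(u_1-u_2)^++C_0\|f_1-f_2\|_\infty,\qquad C_0=w(0).
\end{equation}

Let $d$ be the distance to $\partial\Omega$. Near the boundary $d$ is smooth and $D^2d\,\nabla d=0$. The other eigenvalues of $D^2d$ are $-\kappa_i/(1-\kappa_id)\le-\kappa_i$. So, with $\Lambda=\max|\kappa_i|$, we have $\mathcal P^+_k(D^2d-\Lambda\nabla d\otimes\nabla d)\le-(\kappa_1+\dots+\kappa_k)$. By \eqref{SC2} there is $c_0>0$ such that, near $\partial\Omega$ and for small $\ep$,
\begin{equation}\label{Ld}
Ld\le-c_0+\Lambda s^2,\qquad s:=\langle a\nabla d,\nabla d\rangle^{1/2}.
\end{equation}
Consequently, if $\Gamma\ge\Lambda$ and $\psi=d-\Gamma d^2$, then, where also $d\le1/(4\Gamma)$,
\begin{equation}\label{Lpsi}
L\psi\le-c_0/2-\Gamma s^2 .
\end{equation}

We need a rough modulus of continuity. It comes from the Ishii--Lions method and the following special case of \cite[Lemma 3.1]{CF}: if $\ell>0$ and
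$$\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix},\qquad Z\le2\ell I,\qquad\lambda_1(Z)\le-\ell/4,$$
then $\Pk(Y)-\Pk(X)\ge\ell/36$.

\begin{lemma}\label{holder}
If $u\in C(\ol\Omega)$ solves \eqref{DP} and $\|u\|_\infty+\|f\|_\infty+\|g\|_{C^1}\le1$, then $\|u\|_{C^{0,1/2}(\ol\Omega)}\le C$.
\end{lemma}
\begin{proof}
For $0<\tau\le1$ take $g_\tau$ with $\|g-g_\tau\|_\infty\le C\tau$ and $\|g_\tau\|_{C^2}\le C/\tau$. By \eqref{Lpsi} and comparison, $|u-g_\tau|\le C(\tau+\psi/\tau)$ in a fixed boundary strip. Choosing $\tau=\sqrt{d(x)}$ gives $|u-g|\le C\sqrt d$.

So, for $K$ large, a positive maximum of $u(x)-u(y)-K|x-y|^{1/2}$ can only occur at distinct interior points, and there $K|x-y|^{1/2}\le2$. Put $\ell=\frac12K|x-y|^{-3/2}$. The Hessian of $K|\cdot|^{1/2}$ at $x-y$ has eigenvalues $\ell$ and $-\ell/2$, and its gradient $p$ satisfies $|p||x-y|\le1$. Then \cite[Theorem 3.2]{CIL} provides matrices $X,Y,Z$ as above, and the equation gives
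$$\ell/36\le C+|H(x,p)-H(y,p)|\le C .$$
This is impossible for $K$ large.
\end{proof}

We now regularize the operator. Let $P_\ep$ be the sum of $\ep\tr$ and of the convolution of $\Pk$ with a radial mollifier of radius $\ep$ on $\mathbb S^N$. Choose finite sets $\{h_1,\dots,h_{J(\ep)}\}$ of smooth fields, with $|h_j|\le b$ and $\|h_j\|_{C^2}\le C$, that converge to $\mathcal H$ in the Hausdorff distance of $C(\ol\Omega;\R^N)$. Let $H_\ep(x,p)$ be the minimum function on $\R^{J(\ep)}$, mollified with radius $\ep$ and evaluated at $(h_j(x)\cdot p)_j$. For $f,g\in C^\infty(\ol\Omega)$ consider
\begin{equation}\label{approx}
P_\ep(D^2u)+H_\ep(x,\nabla u)-\mu^-u=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega .
\end{equation}
This is a smooth, concave, uniformly elliptic Bellman equation. By the Evans--Krylov and Schauder theories it has a solution $u\in C^\infty(\ol\Omega)$; see \cite{K1} and \cite[Chapter 17]{GT}.

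Only one property of \eqref{approx} enters the estimates. The two mollified functions lie below their tangent planes, and by Euler's identity these planes have constant term $O(\ep)$. Also $P_\ep$ is invariant under rotations. Hence, for $\ep$ small and each $x_0\in\Omega$, there are $a\in\mathcal A+\ep I$, a convex combination $h$ of the $h_j$ and a number $|c|\le1$ such that
\begin{equation}\label{E}
\begin{gathered}
E(x,Q):=\tr\big(QaQ^TD^2u(x)\big)+h(x)\cdot\nabla u(x)-\mu^-u(x)+c-f(x)\ge0\\
\text{for all }x\in\Omega,\ Q\in O(N),\quad\text{and}\quad E(x_0,I)=0 .
\end{gathered}
\end{equation}
This property is preserved if $u,f,g,c$ are divided by a number larger than $1$. When working at $x_0$, we let $L$ be the operator with coefficients $a$ and $h(x_0)$, and we set
$$p=\nabla u(x_0),\qquad M=D^2u(x_0),\qquad\omega=\big(\tr(aM^2)\big)^{1/2}.$$
Minimality in $x$ gives
\begin{equation}\label{diff}
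Lu=f+\mu^-u-c,\qquad Lu_\xi=f_\xi+\mu^-u_\xi-h_\xi\cdot p .
\end{equation}
Minimality in $Q$ shows that $a$ and $M$ commute and that their eigenvalues are oppositely ordered. We may thus choose coordinates in which
\begin{equation}\label{order}
M=\operatorname{diag}(\lambda_1,\dots,\lambda_N),\qquad a=\operatorname{diag}(a_1,\dots,a_N),\qquad a_1\ge k/N .
\end{equation}

The next bound is a Bernstein estimate of the kind used for Hessian equations in \cite{CW}.

\begin{proposition}\label{grad}
For each $\eta>0$ there is $C_\eta$, independent of small $\ep$, such that the solution of \eqref{approx} satisfies
$$\|u\|_{C^1}\le\eta\|\nabla f\|_\infty+C_\eta\big(1+\|f\|_\infty+\|g\|_{C^2}\big).$$
\end{proposition}
\begin{proof}
After division we may assume $\|f\|_\infty,\|g\|_{C^2}\le1$. The maximum principle and \eqref{diff} give $|u|\le1+3w$, so $|Lu|\le C$. By \eqref{Lpsi}, $|u-g|\le C\psi$ near the boundary, so $|\nabla u|\le C$ on $\partial\Omega$.

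Let $A=1+\|u\|_\infty$, and suppose that $|\nabla u|^2/(A-u)$ attains its maximum $\Theta>0$ at an interior point. Then $|\nabla u|^2+\Theta u$ has a maximum there. The first order condition is $2Mp=-\Theta p$. So $\lambda_1\le-\Theta/2$, and $\omega^2\ge\Theta^2/(4N)$ by \eqref{order}. The second order condition and \eqref{diff} give
$$0\ge L|\nabla u|^2+\Theta Lu\ge2\omega^2-C\Theta-C\Theta^{1/2}\|\nabla f\|_\infty .$$
In all cases, therefore, $\|\nabla u\|_\infty\le C(1+\|\nabla f\|_\infty^{1/3})$. Young's inequality concludes the proof.
\end{proof}

By this bound, stability and \eqref{comp}, the solutions of \eqref{approx} converge uniformly, as $\ep\to0$, to the solution of $F[u]=f$ with boundary values $g$.

\section{H\"older continuity of the gradient}\label{sec:second}
\subsection{Second order bounds and regularity}

\begin{theorem}\label{reg}
Assume \eqref{SC1} and \eqref{SC2}. Let $\mu\in\R$, $\alpha\in(0,1]$ and $f,g\in C^{1,\alpha}(\ol\Omega)$. Every solution $u\in C(\ol\Omega)$ of \eqref{DP} belongs to $C^{1,\alpha}_{\rm loc}(\Omega)$, and for $\Omega'\Subset\Omega$
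$$\|u\|_{C^{1,\alpha}(\Omega')}\le C(\Omega')\big(\|u\|_\infty+\|f\|_{C^{1,\alpha}}+\|g\|_{C^{1,\alpha}}\big).$$
\end{theorem}

The proof rests on a weighted analogue of Proposition \ref{grad}.

\begin{proposition}\label{second}
For each $\eta\in(0,1)$ there are a constant $C_\eta$ and a weight $\Phi(x,\xi)$, with $|\xi|^2/C_\eta\le\Phi\le C_\eta|\xi|^2/d(x)$, that have the following property. Set
$$[v]=\sup_{x\in\Omega,\ |\xi|=1}\frac{(v_{\xi\xi}(x))^+}{\Phi(x,\xi)} .$$
Then, for all small $\ep$, the solution of \eqref{approx} satisfies
$$[u]\le\eta\,[-f]+C_\eta\big(1+\|f\|_{C^1}+\|g\|_{C^2}\big).$$
\end{proposition}

We shall apply the maximum principle in the variables $(x,\xi)$. Fix a point $(x_0,\xi_0)$ with $|\xi_0|=1$, and let $a,h$ be as in \eqref{E} and \eqref{order}. Given $r\in\R$ and a skew-symmetric matrix $S$, put $\Sigma=S+rI$ and
$$X_i=\partial_{x_i}+(\Sigma e_i)\cdot\nabla_\xi,\qquad \cL=\sum_ia_iX_i^2+h\cdot\nabla_x+(h_\xi+2rh)\cdot\nabla_\xi .$$
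All coefficients are frozen at $(x_0,\xi_0)$, and all computations take place at this point. The parameters $S$ and $r$ are the rotation and the time change of \cite{K2,Z}. We begin with the weight.

\begin{lemma}\label{weight}
For each $\eta\in(0,1)$ there are $C_\eta$ and a continuous function $\Phi$ on $\Omega\times\R^N$, homogeneous of degree two in $\xi$ and independent of $a,h,\ep$, such that:
\begin{itemize}
\item[i)] $|\xi|^2/C_\eta\le\Phi\le C_\eta|\xi|^2/d$, and $\Phi\ge d_\xi^2/(C_\eta d)$ near $\partial\Omega$;
\item[ii)] at each $(x_0,\xi_0)$ with $|\xi_0|=1$ there are a smooth $\Psi$ touching $\Phi$ from above and parameters $r,S$, with $|S|\le C_\eta$, for which
\begin{equation}\label{bar}
\cL\Psi\le-\frac\Psi\eta-\frac{r^2}{C_\eta}+C_\eta\langle a\zeta,\zeta\rangle,\qquad\zeta:=\tfrac12\nabla_\xi\Psi .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
\emph{The interior.} Let $\Psi_0=e^{-\varphi}|\xi|^2$, with $\varphi=K|x|^2/2$. Choose $r=0$ and $Se_i=\varphi_i\xi-\xi_i\nabla\varphi$. Then
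$$e^\varphi X_i^2\Psi_0=\varphi_i^2-\varphi_{ii}-4\varphi_i\,\xi\cdot Se_i+2|Se_i|^2=-\varphi_i^2-\varphi_{ii}+2|\nabla\varphi|^2\xi_i^2 .$$
Hence
$$e^\varphi\cL\Psi_0\le-K(k-bR)+2|h_\xi|+2|\nabla\varphi|^2\langle a\xi,\xi\rangle .$$
For $K=K(\eta)$ large, any fixed positive multiple of $\Psi_0$ satisfies \eqref{bar}.

\emph{The boundary strip.} For $0<d\le d_0$ let
$$\Psi_1=(\delta+\psi)|\xi|^2+\frac{d_\xi^2}{m(d)},\qquad\psi=d-\Gamma d^2,\qquad m(d)=\sigma\log\Big(1+\frac d\delta\Big).$$
Here $\Gamma\ge\Lambda$, $\sigma\in(0,1)$ and $0<\delta\le d_0\le\min\{\frac12,\frac1{4\Gamma}\}$ are to be chosen, and constants $C$ do not depend on them. Write $\rho=d+\delta$ and $q=d_\xi/m$. Then $m'=\sigma/\rho$, $m''=-\sigma/\rho^2$ and $\zeta=(\delta+\psi)\xi+q\nabla d$. Choose
$$r=m'q,\qquad S=(D^2d\,\xi)\otimes\nabla d-\nabla d\otimes(D^2d\,\xi).$$
We have $|S|\le C$ and $S\nabla d=D^2d\,\xi$. Hence $X_id_\xi=rd_i=qX_im$, and the last term vanishes in the identity
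$$X_i^2\frac{d_\xi^2}m=2qX_i^2d_\xi-q^2X_i^2m+\frac2m(X_id_\xi-qX_im)^2 .$$
Moreover $|\cL d_\xi-2rLd|\le C$ and $\cL m=m'Ld+m''s^2$. By \eqref{Ld},
$$\cL\frac{d_\xi^2}m\le3m'q^2Ld+\sigma\frac{q^2s^2}{\rho^2}+C|q|\le-3c_0m'q^2+C\sigma\frac{q^2s^2}{\rho^2}+C|q| .$$
By \eqref{Lpsi},
$$\cL\big((\delta+\psi)|\xi|^2\big)\le-\frac{c_0}2-\Gamma s^2+Cs(1+|r|)+C\rho(1+r^2).$$
The error terms are controlled by
$$Cs\le\Gamma s^2+\frac C\Gamma,\qquad s|r|\le\sigma\Big(1+\frac{q^2s^2}{\rho^2}\Big),\qquad\rho r^2=\sigma m'q^2,\qquad C|q|\le c_0m'q^2+\frac{C\rho}\sigma,$$
and by $q^2s^2/\rho^2\le2\delta^{-2}\langle a\zeta,\zeta\rangle+4$, which follows from the formula for $\zeta$. Altogether,
$$\cL\Psi_1\le-\frac{c_0}2+C\Big(\frac1\Gamma+\sigma+\frac\rho\sigma\Big)-(2c_0-C\sigma)m'q^2+\frac C{\delta^2}\langle a\zeta,\zeta\rangle .$$
Fix $\Gamma$ large, $\sigma$ small, and then $d_0$ small. For every $\delta\le d_0$ we get
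\begin{equation}\label{strip}
\cL\Psi_1\le-\frac{c_0}4-c_0m'q^2+\frac C{\delta^2}\langle a\zeta,\zeta\rangle .
\end{equation}
Let $m_0=8/(\eta c_0)$. Where $m\ge m_0$ we have $d_\xi^2/m\le\eta c_0/8$. Elsewhere $d_\xi^2/m=mq^2\le(m_0\rho/\sigma)\,m'q^2$. Reducing $d_0$, in terms of $\eta$ but not of $\delta$, we obtain
$$\Psi_1/\eta\le c_0/4+c_0m'q^2/2 .$$
As $r^2\le m'q^2/\delta$, inequality \eqref{strip} now yields \eqref{bar}, with a constant that depends on $\delta$.

\emph{Matching.} On $\{d=d_0\}$, for $|\xi|=1$, we have $\frac12d_0\Psi_0<\psi\le\Psi_1$ whatever $\delta$ is. On $\{d=\sqrt\delta\}$,
$$\Psi_1\le\delta+\sqrt\delta+\frac1{\sigma\log(1+\delta^{-1/2})},$$
which tends to $0$ with $\delta$. Fix $\delta<d_0^2$ so small that $\Psi_1<\frac12d_0\Psi_0$ there. Define $\Phi$ as $\Psi_1$ for $d\le\sqrt\delta$, as $\frac12d_0\Psi_0$ for $d\ge d_0$, and as the minimum of the two in between. Then i) holds, and at each point one of the two functions touches $\Phi$ from above.
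\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
Take $\Phi$ from Lemma \ref{weight}. After division we may assume $\|f\|_{C^1},\|g\|_{C^2}\le1$ and, by Proposition \ref{grad}, $\|u\|_{C^1}\le C$. Set
$$W(x,\xi)=u_{\xi\xi}+|\nabla u|^2|\xi|^2,\qquad\Theta=\sup_{x\in\Omega,\ |\xi|=1}W/\Phi .$$
It suffices to bound $\Theta$, which is finite and may be assumed positive.

Suppose first that a maximizing sequence converges to $(x_0,\xi_0)$ with $x_0\in\partial\Omega$. Since $W$ is bounded, so is $\Phi$ along the sequence. By Lemma \ref{weight} i), $\xi_0$ is tangent to $\partial\Omega$. Differentiating $u=g$ twice along the boundary gives $W(x_0,\xi_0)\le C$. Hence $\Theta\le C_\eta$.

Otherwise $\Theta$ is attained at some $(x_0,\xi_0)$ with $x_0\in\Omega$. Take $\Psi,r,S$ from Lemma \ref{weight} ii), and write $\xi=\xi_0$ and $M'=D^2u_\xi(x_0)$. By \eqref{E}, the function $t\mapsto E(x_0+t\xi,e^{tS})$ has a minimum at $t=0$. Its second derivative gives
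$$Lu_{\xi\xi}+4\tr(SaM')+2\tr(SaS^TM)+2h_\xi\cdot M\xi\ge f_{\xi\xi}+\mu^-u_{\xi\xi}-h_{\xi\xi}\cdot p-2\tr(S^2aM).$$
Since $aM=Ma$, the left-hand side equals
$$\cL(u_{\xi\xi})-4rLu_\xi-2r^2\tr(aM).$$
By \eqref{diff}, $Lu_\xi$ and $\tr(aM)$ are bounded. Also $u_{\xi\xi}\ge-C$, because $W>0$. Therefore
$$\cL(u_{\xi\xi})\ge f_{\xi\xi}-C(1+r^2)-C|S|^2\omega .$$
Using \eqref{diff} once more,
$$\cL\big(|\nabla u|^2|\xi|^2\big)\ge2\omega^2-C|\Sigma|\omega-C(1+|r|).$$
We add these inequalities and use $|S|\le C_\eta$ and $f_{\xi\xi}\ge-[-f]\Psi$ to get
\begin{equation}\label{LW}
\cL W\ge-[-f]\Psi+\omega^2-C_\eta(1+r^2).
\end{equation}

On the other hand, $W-\Theta\Psi$ has a local maximum at $(x_0,\xi_0)$. Its $\xi$-gradient vanishes, so $\Theta\zeta=M\xi+|p|^2\xi$ and $\Theta^2\langle a\zeta,\zeta\rangle\le2\omega^2+C$. Then \eqref{bar} gives
$$\cL W\le\Theta\,\cL\Psi\le-\frac\Theta\eta\Psi-\frac{\Theta r^2}{C_\eta}+\frac{C_\eta}\Theta(\omega^2+1).$$
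Compare this with \eqref{LW}. If $\Theta$ exceeds a constant depending on $\eta$, the terms in $\omega^2$ and $r^2$ can be dropped, and $(\Theta/\eta-[-f])\Psi\le C_\eta$. Since $\Psi\ge1/C_\eta$, we conclude that $\Theta\le\eta[-f]+C_\eta$.
\end{proof}

Problem \eqref{DP} may have many solutions, so we cannot simply regularize it. We approach a given solution by an iteration, in which the smallness of $\eta$ compensates for the size of $\mu$.

\begin{proof}[Proof of Theorem \ref{reg}]
By homogeneity assume $\|u\|_\infty+\|f\|_{C^{1,\alpha}}+\|g\|_{C^{1,\alpha}}\le1$. The equation reads $F[u]=f-\mu^+u$. Fix $A>1$, and then $\eta\in(0,1)$, such that
$$C_0\mu^+\le\tfrac12A^{1/2},\qquad\eta\mu^+\le\tfrac12A^{-3/2}.$$
Given $\tau\in(0,1]$ and an integer $J\ge1$, put $\tau_j=A^{j-J}\tau$ for $0\le j\le J$. The constants below do not depend on $\tau$ or $J$. By Lemma \ref{holder}, extension and mollification, there are smooth $v_0,f_j,g_j$ with
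\begin{gather*}
\|v_0-u\|_\infty\le C\tau_0^{1/2},\qquad\|v_0\|_{C^2}\le C\tau_0^{-3/2},\\
\|f_j-f\|_\infty+\|g_j-g\|_\infty\le C\tau_j^{1+\alpha},\qquad\|f_j\|_{C^2}+\|g_j\|_{C^2}\le C\tau_j^{\alpha-1}.
\end{gather*}
For $j\ge1$, let $v_j$ solve \eqref{approx} with right-hand side $f_j-\mu^+v_{j-1}$ and boundary values $g_j$. By \eqref{comp} we can take $\ep=\ep_j$ so small that
$$\|v_j-u\|_\infty\le C_0\mu^+\|v_{j-1}-u\|_\infty+C\tau_j^{1+\alpha}.$$
By the choice of $A$ and induction,
$$\tau_j^{-1/2}\|v_j-u\|_\infty\le C\big(2^{-j}+\tau_j^{\alpha+1/2}\big).$$
In particular $\|v_j\|_\infty\le C$. Propositions \ref{grad} and \ref{second} now give
\begin{align*}
\|v_j\|_{C^1}&\le\eta\mu^+\|v_{j-1}\|_{C^1}+C\tau_j^{\alpha-1},\\
[v_j]&\le\eta\mu^+[v_{j-1}]+C\|v_{j-1}\|_{C^1}+C\tau_j^{\alpha-1}.
\end{align*}
Multiply by $\tau_j^{3/2}$ and iterate, first the upper inequality and then the lower one. By the choice of $\eta$,
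$$\tau_j^{3/2}\big(\|v_j\|_{C^1}+[v_j]\big)\le C\big((j+1)2^{-j}+\tau_j^{\alpha+1/2}\big).$$
For $J$ large, the function $v=v_J$ therefore satisfies
$$\|v-u\|_\infty\le C\tau^{1+\alpha},\qquad\|v\|_{C^1}\le C\tau^{\alpha-1},\qquad D^2v\le C\tau^{\alpha-1}d^{-1}I .$$
Its equation gives $\tr(aD^2v)\ge-C\tau^{\alpha-1}$ at each point. Since $a_1\ge k/N$ in \eqref{order}, it follows that $|D^2v|\le C\tau^{\alpha-1}/d$.

If $\alpha=1$, let $\tau\to0$. If $\alpha<1$, the choice $\tau=|z|$ yields
$$|u(x+z)+u(x-z)-2u(x)|\le C|z|^{1+\alpha}/d(x)\qquad\text{for }|z|\le\min\{1,d(x)/2\}.$$
This is the second difference characterization of $C^{1,\alpha}_{\rm loc}$, and the estimate follows.
\end{proof}

The case $f=g=0$, $\alpha=1$ of this proof deserves a separate statement.

\begin{corollary}
Under \eqref{SC1} and \eqref{SC2}, every Dirichlet eigenfunction $u\in C(\ol\Omega)$ of $\Pk(D^2\cdot)+H(x,\nabla\cdot)$ belongs to $C^{1,1}_{\rm loc}(\Omega)$, and $|D^2u|\le C\|u\|_\infty/d$ almost everywhere.
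\end{corollary}

\subsection{How the regularity can fail}
We write $x=(x',t)\in\R^{N-1}\times\R$ and consider, for $1\le k<N$, $0\le b<k$ and $\gamma>0$,
\begin{equation}\label{ex}
\Pk(D^2u)+b|\nabla u|=-|t|^\gamma\quad\text{in }B_1,\qquad u=0\quad\text{on }\partial B_1 .
\end{equation}
This problem has a unique solution \cite[Proposition 5.1]{BGI}. The comparison \eqref{comp} applies to it, since its proof does not use the concavity of $H$.

\begin{proposition}\label{sharp}
Let $u$ be the solution of \eqref{ex}.
\begin{itemize}
\item[i)] If $b>0$ and $\gamma=2$, then $u\notin C^1(B_1)$.
\item[ii)] If $b=0$ and $0<\gamma<1$, then $u$ is not differentiable at the origin.
\item[iii)] If $b=0$ and $1\le\gamma<2$, then $u$ is not $C^{1,\alpha}$ near the origin for any $\alpha>\gamma-1$.
\end{itemize}
\end{proposition}
\begin{proof}
i) Let $\ep=b/(4k)$ and $v=|t|-Kt^4+\ep(\frac12-|x|^2)$, with $K$ so large that $v\le0$ on $\partial B_1$. No test function touches $v$ from above on $\{t=0\}$. For $t\ne0$,
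$$\Pk(D^2v)+b|\nabla v|\ge b/2-C|t|\ge-C't^2 .$$
So $v/C'$ is a subsolution of \eqref{ex}, and $u(0)>0$.

Suppose that $u\in C^1(B_1)$. By uniqueness $u$ is even in $t$, so $u_t(x',0)=0$. Fix $0<\delta<u(0)$, and let $x_j=(x_j',t_j)$ maximize $u+\delta|x'|^2-jt^2$ on $\ol B_1$. As $j\to\infty$ we have $t_j\to0$, and $x_j$ stays in a compact subset of $B_1$. Hence $u_t(x_j)\to0$. Testing the equation at $x_j$ gives
$$-2k\delta+b\big(2\delta+|u_t(x_j)|\big)\ge-t_j^2 .$$
In the limit $b\ge k$, a contradiction.

ii) and iii) The function $0$ is a subsolution. The function $2|t|-t^2$ is a supersolution: on $\{t=0\}$, a test function from below has nonpositive Hessian in the $N-1\ge k$ directions $x'$. Thus $u\ge0$ and $u(0)=0$.

In case ii) let $\phi(t)=|t|+|t|^{2-\gamma}$. In case iii) let $\phi(t)=|t|^\beta$, with $\beta\in(\gamma,2)$ arbitrary. In both cases $\phi+\phi'^2/\phi''\le C|t|^\gamma$ for $0<|t|\le1$. Put $\chi=1-|x|^2$ and $v=\chi^2\phi(t)$. For $t\ne0$ and $|\xi|=1$,
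$$v_{\xi\xi}=(\chi^2)_{\xi\xi}\,\phi+4\chi\chi_\xi\phi'\xi_N+\chi^2\phi''\xi_N^2\ge-C\phi-4\chi_\xi^2\frac{\phi'^2}{\phi''}\ge-C'|t|^\gamma .$$
On $\{t=0\}$ the function $v$ attains its minimum. Hence $v/C'$ is a subsolution, and $u(0,t)\ge c\,\phi(t)$ for small $t$ and some $c>0$. Since $u$ has the minimum value $0$ at the origin, both claims follow.
\end{proof}

\end{document}
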